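\documentclass[a4paper,10pt]{article}
\usepackage{mathtools,amsfonts,amssymb,amsthm}
\usepackage{lmodern}
\usepackage[margin=3cm]{geometry}
\usepackage{enumitem}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\Lp}{\mathrm{L}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ovbeta}{\overline{\beta}}
\newcommand{\unmu}{\underline{\mu}}
\newcommand{\ovphi}{\overline{\varphi}}
\newcommand{\eps}{\varepsilon}

\title{A short proof of the sharp threshold property\\ for a bistable age-structured population model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

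\maketitle

\begin{abstract}
We study the Gurtin-MacCamy model with an increasing bistable birth function. Griette and Herrera proved that, along a monotone family of initial distributions, at most one parameter value separates extinction from convergence to the stable positive equilibrium. They assume that the birth rate has compact support, or that the birth and death rates are eventually constant, and they rely on the generic quasiconvergence theorem for monotone semiflows. We give a short, self-contained proof that works directly with the renewal equation and needs neither assumption. Along a threshold solution, every nonzero nonnegative solution of the linearized equation tends to infinity. By Fatou's lemma, an ordered segment of initial data therefore cannot consist of threshold data.

\vspace{0.2in}\noindent\textbf{Key words}. Age-structured model, sharp threshold, bistable birth function, renewal equation, linear instability.

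\vspace{0.1in}\noindent\textbf{2020 Mathematics Subject Classification:} Primary: 35B40; Secondary: 45D05, 45M05, 92D25.
\end{abstract}

\section{Introduction}

We are concerned with the large-time behavior of the Gurtin-MacCamy model \cite{GM}
\begin{equation}\label{GM}
\begin{dcases}
\partial_t u(t,a)+\partial_a u(t,a)=-\mu(a)u(t,a), & t>0,\ a>0,\\
u(t,0)=f\left(\int_0^{+\infty}\beta(a)u(t,a)\dd a\right), & t>0,\\
u(0,\cdot)=\phi\in \Lp^1_+(0,+\infty).
\end{dcases}
\end{equation}
The unknown $u(t,\cdot)$ is the age distribution of a population with death rate $\mu$ and birth rate $\beta$, and $f$ converts the total offspring into surviving newborns. For the general theory we refer to \cite{Webb}, and for global stability results with monostable $f$ to \cite{HT,MM}.

When $f$ is bistable, the population is subject to an Allee effect: extinction and a positive equilibrium are both stable. A solution attracted by neither of them is called a \emph{threshold solution}. The transition between the two outcomes is said to be sharp if an increasing family of initial data produces at most one threshold solution. For reaction-diffusion equations, sharp transitions were established by Zlato\v{s} \cite{Z}, Du and Matano \cite{DM} and Pol\'a\v{c}ik \cite{P}; see Hu \cite{Hu} for a recent result with nonlocal dispersal. The related property that the boundary between two basins of attraction is unordered is known for delay equations with positive feedback \cite{KWW} and for classes of abstract monotone semiflows \cite{JLZ}.

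For \eqref{GM}, sharpness is due to Griette and Herrera \cite{GH}. For compactly supported $\beta$, they construct a semiflow on a space of continuous histories, show that it is eventually strongly monotone and has a compact attractor, and apply a persistence theorem from \cite{HT}. The decisive step uses the generic quasiconvergence theorem for monotone semiflows \cite{Hirsch,Smith}. A second semiflow, generated by an integro-differential system, handles eventually constant rates. They also show that the natural semiflows for a general $\beta$ are not strongly order-preserving, so that this route does not cover the general case.

The proof below uses none of this theory. Apart from the well-posedness of \eqref{GM}, it needs only basic real analysis, and it treats all birth rates at once.

\subsection{Assumptions and main results}

We write $\R_+=[0,+\infty)$, $\R_-=(-\infty,0]$, and $\|\cdot\|$ for the norm of $\Lp^1(0,+\infty)$. Set
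\[
\Pi(a)=e^{-\int_0^a\mu(l)\dd l},\qquad \gamma(a)=\beta(a)\Pi(a).
\]
The two assumptions below are those of \cite{GH}. The first is in force throughout.

\begin{assumption}\label{as1}
The coefficients of \eqref{GM} have the following properties.
\begin{enumerate}[label=(\roman*)]
\item $\beta,\mu\in\Lp^\infty_+(0,+\infty)$ and $\int_0^{+\infty}\gamma(a)\dd a=1$.
\item $\mu\ge\unmu$ a.e., for some constant $\unmu>0$.
\item $f\colon\R_+\to\R_+$ is $C^1$, and $f'$ is bounded and everywhere positive. The fixed points of $f$ are $0<\kappa_1<\kappa_2$, with $f'(0)<1$, $f'(\kappa_1)>1$ and $f'(\kappa_2)<1$.
\item $\limsup_{x\to\infty}f(x)/x<1$.
\end{enumerate}
\end{assumption}

Put $\ovbeta=\|\beta\|_\infty$ and $\ell=\sup f'$. The steady states of \eqref{GM} are $0$, $\ovphi_1=\kappa_1\Pi$ and $\ovphi_2=\kappa_2\Pi$. The maximal reproductive age is
\[
a^*=\sup\left\{a\ge0\colon \int_a^{+\infty}\gamma(s)\dd s>0\right\}\in(0,+\infty].
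\]

\begin{assumption}\label{as2}
The family $\{u_\lambda\}_{\lambda\ge0}\subseteq\Lp^1_+(0,+\infty)$ has the following properties.
\begin{enumerate}[label=(\roman*)]
\item $\lambda\mapsto u_\lambda$ is continuous in $\Lp^1(0,+\infty)$, and $u_0\equiv0$.
\item If $\lambda<\eta$, then $u_\lambda\le u_\eta$ a.e., with strict inequality on a subset of $(0,a^*)$ of positive measure.
\end{enumerate}
\end{assumption}

Let $u^\lambda$ be the solution of \eqref{GM} with $\phi=u_\lambda$.

\begin{theorem}\label{th:main}
Let Assumptions \ref{as1} and \ref{as2} hold, with $a^*$ finite or infinite. Then one of the following occurs.
\begin{itemize}
\item For every $\lambda\ge0$, $u^\lambda(t,\cdot)\to0$ in $\Lp^1(0,+\infty)$ as $t\to\infty$.
\item There is a unique $\lambda^*>0$ such that, in $\Lp^1(0,+\infty)$,
\[
\lim_{t\to\infty}u^\lambda(t,\cdot)=\begin{cases}0,&\text{if }\lambda<\lambda^*,\\ \ovphi_2,&\text{if }\lambda>\lambda^*.\end{cases}
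\]
Moreover, for some $\delta>0$ depending only on $f$ and $\ovbeta$,
\[
\|u^{\lambda^*}(t,\cdot)\|\ge\delta\quad\text{and}\quad\|u^{\lambda^*}(t,\cdot)-\ovphi_2\|\ge\delta\qquad\text{for all }t\ge0.
\]
\end{itemize}
\end{theorem}

This contains both \cite[Theorem 1.2]{GH}, where $a^*<+\infty$, and \cite[Theorem 1.3]{GH}, where $\beta$ and $\mu$ are eventually constant. To our knowledge, the general case $a^*=+\infty$ is new.

The idea is as follows. Suppose that an ordered segment of initial data, parametrized by $\theta\in[0,1]$, gave only threshold solutions, and let $B_\theta(t)$ be their total offspring. Then $\partial_\theta B_\theta$ is a nonnegative solution of the linearized equation, and a comparison with a time derivative shows that it tends to $+\infty$. This is impossible, because its integral over $\theta$ is $B_1-B_0$, which is bounded.

Several ingredients have precedents. Pol\'a\v{c}ik \cite{P} derived sharpness from the linear instability of threshold solutions for parabolic equations, using exponential separation and principal Floquet bundles; see also Nadin \cite{N}. Detecting instability through a sign-changing time derivative is a classical device for smooth monotone flows \cite{P89}. Lemma \ref{lem:liouville} implements it by a sweeping argument, similar to the usual proof of the Choquet-Deny theorem \cite{CD}. The use of running minima in Proposition \ref{prop:growth} is adapted from the end of the proof of \cite[Proposition 3.3]{GH}, which treats two solutions already known to converge to $\kappa_1$. Lemma \ref{lem:kernel} is a form of the eventual positivity of renewal equations, cf.\ \cite[Appendix B]{ST}. The facts in Section \ref{sec:prelim} are standard, and most of them also appear in \cite{GH}.

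Section \ref{sec:prelim} recalls the renewal equation and its elementary properties. Section \ref{sec:threshold} shows that threshold solutions are linearly unstable and deduces the sharp threshold property. Theorem \ref{th:main} is proved in Section \ref{sec:main}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Volterra formulation}

Convolutions are taken on $\R$, and functions given on $\R_+$ are extended by zero. In particular, $(\gamma*w)(t)$ involves only the values of $w$ on $(-\infty,t]$. Recall that the convolution of an $\Lp^1$ function with an $\Lp^\infty$ function is bounded and uniformly continuous.

As usual \cite{Webb,GH}, the solution of \eqref{GM} is defined along characteristics by
\begin{equation}\label{char}
u(t,a)=\begin{dcases}\frac{\Pi(a)}{\Pi(a-t)}\,\phi(a-t),&a>t,\\ \Pi(a)f(B(t-a)),&a<t,\end{dcases}
\end{equation}
where the total offspring $B(t)=\int_0^{+\infty}\beta(a)u(t,a)\dd a$ solves
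\begin{equation}\label{renewal}
B=h_\phi+\gamma*f(B)\quad\text{on }\R_+,\qquad h_\phi(t)=\int_0^{+\infty}\gamma(a+t)\frac{\phi(a)}{\Pi(a)}\dd a.
\end{equation}
The map $\phi\mapsto h_\phi$ is linear and positive, and $|h_\phi(t)|\le\ovbeta e^{-\unmu t}\|\phi\|$. The function $h_\phi$ is continuous: this is clear for compactly supported $\phi$, and follows in general by uniform approximation. Since $f$ is Lipschitz, Picard iteration gives a unique continuous solution $B\ge0$ of \eqref{renewal}. By uniqueness, $u(t_0+\cdot,\cdot)$ is the solution with initial datum $u(t_0,\cdot)$.

For two solutions $u,\tilde u$, formula \eqref{char} gives
\begin{equation}\label{L1}
\|u(t,\cdot)-\tilde u(t,\cdot)\|\le e^{-\unmu t}\|\phi-\tilde\phi\|+\ell\int_0^te^{-\unmu a}\,|B-\tilde B|(t-a)\dd a.
\end{equation}
If $f(\kappa)=\kappa$, the steady state $\tilde u=\kappa\Pi$ has $\tilde B\equiv\kappa$. Hence $u(t,\cdot)\to\kappa\Pi$ in $\Lp^1$ if and only if $B(t)\to\kappa$.

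\begin{lemma}\label{lem:bound}
The function $B$ is bounded and uniformly continuous on $\R_+$, and $\limsup_{t\to\infty}B(t)\le\kappa_2$.
\end{lemma}

\begin{proof}
By Assumption \ref{as1}-(iv), there is $M$ with $\ovbeta\|\phi\|+f(M)<M$. Then $B(0)<M$, and \eqref{renewal} shows that there is no first time at which $B=M$. So $B<M$, and both terms on the right of \eqref{renewal} are uniformly continuous. By Fatou's lemma, $m=\limsup_{t\to\infty} B(t)$ satisfies $m\le f(m)$. Since $f(x)<x$ for $x>\kappa_2$, we get $m\le\kappa_2$.
\end{proof}

\subsection{Comparison principle}

\begin{lemma}\label{lem:comp}
Let $\phi,\tilde\phi\in\Lp^1_+(0,+\infty)$ and $\psi=\tilde\phi-\phi$. For $\theta\in[0,1]$, let $B_\theta$ be the solution of \eqref{renewal} with datum $\phi+\theta\psi$. For every $t\geq 0$, the map $\theta\mapsto B_\theta(t)$ is differentiable. The derivative $v_\theta=\partial_\theta B_\theta$ is continuous in $t$ and satisfies
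\begin{equation}\label{lin}
v_\theta=h_\psi+\gamma*\big(f'(B_\theta)v_\theta\big),\qquad |v_\theta(t)|\le\ovbeta e^{\ell\ovbeta t}\|\psi\|.
\end{equation}
If $\psi\ge0$, then $v_\theta\ge h_\psi\ge0$, so that $B_\theta$ is nondecreasing in $\theta$.
\end{lemma}

\begin{proof}
For $\theta'\ne\theta$, the quotient $w=(B_{\theta'}-B_\theta)/(\theta'-\theta)$ solves the linear Volterra equation
\[
w=h_\psi+\gamma*(gw),\qquad g=\int_0^1f'\big((1-s)B_\theta+sB_{\theta'}\big)\dd s\in[0,\ell].
\]
Hence $w=\sum_{n\ge0}w_n$, where $w_0=h_\psi$ and $w_{n+1}=\gamma*(gw_n)$. These terms are continuous, they are nonnegative if $\psi\ge0$, and $|w_n(t)|\le\ovbeta\|\psi\|(\ell\ovbeta t)^n/n!$. In particular, $B_\theta(t)$ is Lipschitz in $\theta$, so $g\to f'(B_\theta)$ pointwise as $\theta'\to\theta$. By dominated convergence we may pass to the limit term by term, which gives all the assertions.
\end{proof}

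By \eqref{L1} and the bound in \eqref{lin}, the map $\phi\mapsto u(t,\cdot)$ is continuous in $\Lp^1$ for each $t$.

\subsection{Local stability of steady states}

\begin{lemma}\label{lem:stab}
There is $\delta>0$, depending only on $f$ and $\ovbeta$, with the following property. If $\kappa\in\{0,\kappa_2\}$ and $\|u(t_0,\cdot)-\kappa\Pi\|<\delta$ for some $t_0\ge0$, then $u(t,\cdot)\to\kappa\Pi$. In particular, the basins of attraction of $0$ and $\ovphi_2$ are open in $\Lp^1_+(0,+\infty)$.
\end{lemma}

\begin{proof}
We may take $t_0=0$. Choose $\eps>0$ and $q\in(0,1)$ such that $|f(x)-\kappa|\le q|x-\kappa|$ whenever $|x-\kappa|\le\eps$, for both values of $\kappa$. Put $\delta=(1-q)\eps/\ovbeta$ and $w=|B-\kappa|$. Subtract from \eqref{renewal} the same equation for the datum $\kappa\Pi$. This gives $w(0)<\eps$ and, as long as $w\le\eps$ on $[0,t]$,
\[
w(t)<(1-q)\eps e^{-\unmu t}+q\int_0^t\gamma(a)w(t-a)\dd a\le\eps.
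\]
So $w$ never reaches $\eps$, and the inequality holds for all $t$. It yields $\limsup w\le q\limsup w$, that is, $B(t)\to\kappa$. The basins are open because $\phi\mapsto u(t_0,\cdot)$ is continuous.
\end{proof}

\section{The threshold set}\label{sec:threshold}

\subsection{Linear instability of threshold solutions}

We first observe that iterating $\gamma$ spreads it over a half-line. For functions with values in $[0,+\infty]$ we use the convention $0\cdot\infty=0$.

\begin{lemma}\label{lem:kernel}
Let $c\in(0,1]$. There are $A>0$ and a continuous function $K\colon\R_+\to\R_+$, positive on $[A,+\infty)$, with the following property. If $J=\R$ or $J=\R_-$, and $w\colon J\to[0,+\infty]$ is measurable with $w\ge c\,\gamma*w$ on $J$, then $w\ge K*w$ on $J$.
\end{lemma}

\begin{proof}
Let $\gamma_n$ be the convolution of $2n$ copies of $\gamma$; it is continuous and bounded by $\ovbeta$. Thus $K=\sum_{n\ge1}2^{-n}c^{2n}\gamma_n$ is continuous. Iterating the hypothesis gives $w\ge c^{2n}\gamma_n*w$ for every $n$, whence $w\ge K*w$. Since $\gamma_1$ has integral $1$, it is positive on some interval $(p,q)$ with $0<p<q$. Then $\gamma_n>0$ on $(np,nq)$, and these intervals cover a half-line.
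\end{proof}

The next lemma is the core of the proof.

\begin{lemma}\label{lem:liouville}
Let $X\colon\R\to[0,M]$ be a continuous solution of $X=\gamma*f(X)$ on $\R$. Assume that there is a measurable $V\colon\R_-\to[1,+\infty]$ such that
\[
V\ge\gamma*\big(f'(X)V\big)\quad\text{on }\R_-,\qquad V(0)<+\infty.
\]
Then $X\equiv0$ or $X\equiv\kappa_2$ on some half-line $(-\infty,-A]$.
\end{lemma}

\begin{proof}
We begin by differentiating $X$. Take $\zeta\in C^1_c(\R)$ with $\ell\|\gamma-\zeta\|_{\Lp^1(\R)}\le1/2$, and write $X=\zeta*f(X)+(\gamma-\zeta)*f(X)$. For $s\in\R$,
\[
\|X(\cdot+s)-X\|_\infty\le|s|\,\|\zeta'\|_{\Lp^1(\R)}f(M)+\tfrac12\|X(\cdot+s)-X\|_\infty,
\]
so $X$ is Lipschitz. By dominated convergence, $X$ is then differentiable everywhere and $X'=\gamma*(f'(X)X')$.

Let $K$ and $A$ be given by Lemma \ref{lem:kernel} for $c=\min\{1,\min_{[0,M]}f'\}$. Let $Z$ be either $X'$ or $-X'$, and suppose that
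\[
r:=\sup_{\R_-}\frac ZV>0.
\]
This number is finite, since $Z$ is bounded and $V\ge1$. The function $W=rV-Z$ is nonnegative, and $W\ge\gamma*(f'(X)W)\ge c\,\gamma*W$ on $\R_-$. Hence $W\ge K*W$. Put $L=(M+1)/r$ and $\eps=\min_{[A,A+L]}K>0$. Because $0\le X\le M$, the integral of $Z$ over any bounded interval is at most $M$. Therefore
\[
W(t)\ge\eps\int_A^{A+L}(rV-Z)(t-a)\dd a\ge\eps(rL-M)=\eps\qquad\text{for all }t\le0.
\]
Thus $rV\ge Z+\eps\ge(1+\eps/\|Z\|_\infty)Z$ on $\R_-$, contrary to the definition of $r$. So $r\le0$ for both choices of $Z$, which means that $X'=0$ wherever $V$ is finite.

Now $(K*V)(0)\le V(0)<+\infty$, so $V$ is finite a.e.\ on $(-\infty,-A]$. On this half-line, $X$ is therefore a constant $\kappa$, and the equation gives $f(\kappa)=\kappa$. Finally, $m=\inf_{(-\infty,-A]}V$ belongs to $[1,+\infty)$ and satisfies $m\ge f'(\kappa)m$. This excludes $\kappa=\kappa_1$.
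\end{proof}

\begin{proposition}\label{prop:growth}
Let $u$ be a threshold solution, with total offspring $B$. If $v\colon\R_+\to\R_+$ is continuous, $v\not\equiv0$ and $v\ge\gamma*(f'(B)v)$, then $v(t)\to+\infty$ as $t\to\infty$.
\end{proposition}

\begin{proof}
Since $B$ is bounded, $f'(B)\ge c$ for some $c\in(0,1]$. Lemma \ref{lem:kernel} gives $v\ge K*v$. As $v$ is positive on some interval, it follows that $v>0$ on $[T,+\infty)$ for some $T>0$.

Suppose that $v$ does not tend to $+\infty$. Then $\liminf_{t\to\infty}v(t)/t=0$. Let $t_n$ minimize $v(t)/t$ over $[T,T+n]$. We have $v(t_n)/t_n\to0$, hence $t_n\to\infty$, and
\begin{equation}\label{min}
\frac{v(t_n+t)}{v(t_n)}\ge1+\frac t{t_n}\qquad\text{for }T-t_n\le t\le0.
\end{equation}
By Lemma \ref{lem:bound} and the Arzel\`a-Ascoli theorem, we may pass to a subsequence along which $B(t_n+\cdot)$ converges locally uniformly on $\R$ to a bounded function $X\geq 0$. Dominated convergence in \eqref{renewal} gives $X=\gamma*f(X)$. Define
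\[
V(t)=\liminf_{n\to\infty}\frac{v(t_n+t)}{v(t_n)},\qquad t\le0.
\]
Then $V(0)=1$, $V\ge1$ by \eqref{min}, and $V\ge\gamma*(f'(X)V)$ by Fatou's lemma.

By Lemma \ref{lem:liouville}, $X\equiv\kappa\in\{0,\kappa_2\}$ on a half-line $(-\infty,-A]$. Estimate \eqref{L1} with $\tilde u=\kappa\Pi$ and dominated convergence now give $u(t_n-A,\cdot)\to\kappa\Pi$. By Lemma \ref{lem:stab}, $u(t,\cdot)\to\kappa\Pi$, which is impossible for a threshold solution.
\end{proof}

\subsection{The sharp threshold property}

\begin{theorem}\label{th:sharp}
Let $\phi\le\tilde\phi$ belong to $\Lp^1_+(0,+\infty)$, with strict inequality on a subset of $(0,a^*)$ of positive measure. Then the corresponding solutions satisfy $u(t,\cdot)\to0$ or $\tilde u(t,\cdot)\to\ovphi_2$.
\end{theorem}

\begin{proof}
We use the notation of Lemma \ref{lem:comp}. Suppose that $B_0\not\to0$ and $B_1\not\to\kappa_2$. Since $0\le B_0\le B_\theta\le B_1$ and $\limsup B_1\le\kappa_2$, no $B_\theta$ converges to $0$ or to $\kappa_2$. So every $B_\theta$ corresponds to a threshold solution. Moreover $v_\theta\ge h_\psi\ge0$, and $h_\psi\not\equiv0$ because, by the definition of $a^*$,
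\[
\int_0^{+\infty}h_\psi(t)\dd t=\int_0^{+\infty}\frac{\psi(a)}{\Pi(a)}\left(\int_a^{+\infty}\gamma(s)\dd s\right)\dd a>0.
\]
By \eqref{lin} and Proposition \ref{prop:growth}, $v_\theta(t)\to+\infty$ for every $\theta$. Fatou's lemma then gives
\[
B_1(t)-B_0(t)=\int_0^1v_\theta(t)\dd\theta\longrightarrow+\infty,
\]
which contradicts Lemma \ref{lem:bound}.
\end{proof}

\section{Proof of the main result}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{th:main}]
The set of $\lambda$ for which $u^\lambda(t,\cdot)\to0$ contains $0$, and it is open in $\R_+$ by Lemma \ref{lem:stab} and Assumption \ref{as2}-(i). If it is all of $\R_+$, the first alternative holds. Otherwise its complement has a least element $\lambda^*>0$.

For $\lambda<\lambda^*$ we have $u^\lambda(t,\cdot)\to0$ by definition. For $\lambda>\lambda^*$, Theorem \ref{th:sharp} applied to $u_{\lambda^*}\le u_\lambda$ gives $u^\lambda(t,\cdot)\to\ovphi_2$. These two properties determine $\lambda^*$ uniquely.

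The solution $u^{\lambda^*}$ does not converge to $0$. Nor does it converge to $\ovphi_2$, because the basin of $\ovphi_2$ is open and contains no $u_\lambda$ with $\lambda<\lambda^*$. By Lemma \ref{lem:stab}, $u^{\lambda^*}(t,\cdot)$ stays at distance at least $\delta$ from both $0$ and $\ovphi_2$ for all $t\ge0$.
\end{proof}

\end{document}
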